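\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ri}{\mathbb R^{n+1}}
\newcommand{\AAA}{\mathrm A}
\newcommand{\HHH}{\mathrm H}
\newcommand{\EEE}{\mathrm E}
\newcommand{\FF}{\mathcal F}
\newcommand{\qol}{\mathfrak q}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Long Time Existence for Smooth Geometric Evolutions]{A Short Proof of
Long Time Existence for Smooth Geometric Evolutions of Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mantegazza proved that a closed immersed hypersurface of $\Ri$ moving by the
gradient flow of
$$
\FF_m(\varphi)=\int_M 1+|\nabla^m\nu|^2\,d\mu\,,\qquad m>[n/2]\,,
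$$
stays smooth for all times, with time--independent bounds on the curvature and
all its derivatives. We give a short proof of this theorem.

We show that, on a sublevel set of $\FF_m$, the $L^2$ product of the gradients
of $\FF_k$ and $\FF_m$ is at least $\FF_k-C$ for every $k\geq m$. Hence all these
functionals remain bounded along the flow. The estimates are derived from the
divergence theorem and the inequalities of H\"older and Young. They need neither
the Michael--Simon inequality nor a control of the Sobolev constants.
\end{abstract}

\maketitle

\section{Introduction}

De~Giorgi conjectured in~\cite{degiorgi} that the gradient flow of a geometric
energy containing enough derivatives of the curvature never becomes singular.
Mantegazza~\cite{man} established this for the functionals
$$
\FF_m(\varphi)=\int_M 1+|\nabla^m\nu|^2\,d\mu\,,
$$
where $\varphi:M\to\Ri$ is an immersion of a closed $n$--dimensional manifold,
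$\nu$ is a local unit normal, and $\mu$ and $\nabla$ are the measure and the
connection of the induced metric. His main theorem~\cite[Thm.~7.8]{man} says
that if $m>[n/2]$, that is $2m>n$, then every smooth immersion has a unique
smooth evolution for $t\in[0,+\infty)$, along which each covariant derivative of
the second fundamental form $\AAA$ is bounded independently of time. Our purpose
is to give a simpler proof of this result, stated as Theorem~\ref{main} below.

For $n=m=1$ the flow is the elastic flow of plane curves, treated by
Polden~\cite{polden}; see also Dziuk, Kuwert and Sch\"atzle~\cite{dks} and, for
curves and networks at higher orders, Benatti and Pluda~\cite{benplu}. On a curve
the constants in the interpolation inequalities depend only on the length. In
higher dimension they depend on the moving geometry, and this is the difficulty
of the problem.

In~\cite{man} the difficulty is met by proving, from the Michael--Simon
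inequality~\cite{micsim} and the monotonicity formula, that a full family of
Sobolev and Gagliardo--Nirenberg inequalities holds uniformly along the flow.
One then computes the evolution of $\int_M|\nabla^k\AAA|^2\,d\mu$ and checks,
for a general error term, that the interpolation exponents are admissible and add
up to less than two. Jia and Wang~\cite{jiawang} follow this route in Riemannian
ambient spaces, and Eminenti and Mantegazza~\cite{emiman} build on~\cite{man} to
treat De~Giorgi's original functionals. We know of no different proof in general
dimension.

The present proof rests on two observations. The first is that the functionals
$\FF_k$ themselves can serve as higher order energies. If $\EEE_k\nu$ is the
gradient of $\FF_k$, then along the flow of $\FF_m$
$$
\frac{d}{dt}\FF_k=-\int_M\EEE_k\,\EEE_m\,d\mu\,.
$$
So the first variation formula replaces the evolution equations of the
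curvature, and it suffices to prove, for a single hypersurface, that
\begin{equation}\label{intro1}
\int_M\EEE_k\,\EEE_m\,d\mu\geq\FF_k-C
\end{equation}
with $C$ depending only on $n$, $m$, $k$ and an upper bound for $\FF_m$.

The second is that only one error term in~\eqref{intro1} has to be estimated
using the geometry, namely the one without derivatives. For large $N$ we prove
\begin{equation}\label{intro2}
\int_M|\AAA|^{2N}\,d\mu\leq\eps\int_M|\nabla\AAA|^N\,d\mu+C_\eps
\end{equation}
by applying an elementary bound for the maximum of a function to a power of the
curvature. The hypothesis $2m>n$ enters here. All the other terms are reduced
to~\eqref{intro2} by integration by parts, with constants that are the same on
every manifold. The argument does not distinguish between curves and higher
dimensions, or between embeddings and immersions.

Several ingredients are borrowed, and we include their proofs.
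Lemma~\ref{hamilton} is Hamilton's~\cite[Sec.~12]{hamilton}, and its use in
Proposition~\ref{L2m} comes from~\cite[Sec.~5]{man}. The counting of weights and
the lowering of the highest derivative in Corollary~\ref{absorb} follow the
energy method of~\cite{polden,man}. Lemma~\ref{morrey} is the classical
monotonicity computation of~\cite[Sec.~17]{simon}, done with a Gaussian weight
as in Huisken's~\cite{huisken90}; inequalities of the same kind are
in~\cite[Thm.~5.6]{kuwsch} and~\cite[Sec.~6]{man}. Lemma~\ref{extend} is a
version of the continuation argument of~\cite{hamilton,huisken84}. Apart from the
basic formulas for hypersurfaces, the only result we quote is small time
existence and uniqueness, which is also quoted in~\cite{man}.

\section{Notation and Preliminaries}

Let $M$ be a closed connected manifold of dimension $n\geq1$ and
$\varphi:M\to\Ri$ a smooth immersion, with induced metric $g$. Until the proof of
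Theorem~\ref{main} we take $M$ orientable and fix a global unit normal $\nu$.
Repeated indices are summed, $\nabla$ acts componentwise on $\Ri$--valued
tensors, and $\|\cdot\|_p$ is the norm of $L^p(\mu)$. The second fundamental form
$\AAA=h_{ij}$ and its trace $\HHH$ satisfy the Gauss--Weingarten relations
\begin{equation}\label{gw}
\nabla_i\nabla_j\varphi=-h_{ij}\nu\,,\qquad \nabla_i\nu=h_i^j\,\nabla_j\varphi\,.
\end{equation}
In particular $\Delta\varphi=-\HHH\nu$ and $|\nabla\nu|=|\AAA|$.

We write $S*S'$ for any metric contraction of $S\otimes S'$, with the free
indices in any order. A \emph{monomial} is a product
$\nabla^{i_1}\AAA*\dots*\nabla^{i_l}\AAA$. The factor $\nabla^i\AAA$ has
\emph{weight} $i+1$, and the weight of a monomial is the sum of the weights of
its factors. The symbol $\qol^s_r$ stands for a finite linear combination,
possibly zero, of monomials of weight $s$ with at least $r$ factors, given by a
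formula independent of the hypersurface. Thus
$\nabla\qol^s_r=\qol^{s+1}_r$ and $\qol^s_r*\qol^{s'}_{r'}=\qol^{s+s'}_{r+r'}$.
By the Gauss equation the Riemann tensor is a $\qol^2_2$.

\begin{lemma}\label{algebra}
Let $k,m\geq1$ and $j\geq0$.
\begin{enumerate}
\item[(i)] $|\nabla^k\nu|^2=|\nabla^{k-1}\AAA|^2+\qol^{2k}_3$.
\item[(ii)] Permuting the $j+2$ indices of $\nabla^j\AAA$ changes it by a
$\qol^{j+1}_3$.
\item[(iii)] $\displaystyle(-1)^{k+m}\int_M\Delta^k\HHH\,\Delta^m\HHH\,d\mu
=\int_M|\nabla^{k+m}\AAA|^2+\qol_3^{2(k+m+1)}\,d\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Induction on $k$, using~\eqref{gw}, gives
\begin{equation}\label{nuk}
\nabla^k\nu=(\nabla^{k-1}\AAA+\qol^k_2)\cdot\nabla\varphi+\qol^k_2\,\nu\,,
\end{equation}
where the dot is the contraction on the last index. The two summands are
orthogonal and $d\varphi$ is isometric, so the claim follows by taking the
squared norm.

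(ii) It is enough to swap adjacent indices. By the Codazzi equations
$\nabla\AAA$ is totally symmetric. By the Ricci identity, swapping two adjacent
derivatives produces a term $\nabla^a(\qol^2_2*\nabla^b\AAA)$ with $a+b=j-2$,
which is a $\qol_3^{j+1}$.

(iii) Let $l=k+m$. Integrating by parts $l$ times and using (ii),
\begin{align*}
(-1)^l\int_M|\nabla^l\AAA|^2\,d\mu
&=\int_Mh^{ab}\,\nabla^{i_l}\cdots\nabla^{i_1}\nabla_{i_1}\cdots\nabla_{i_l}h_{ab}\,d\mu\\
&=\int_Mh^{ab}\,\nabla_a\nabla_b\Delta^{l-1}\HHH+\qol_3^{2l+2}\,d\mu\,.
\end{align*}
Since $\nabla_ah^{ab}=\nabla^b\HHH$, the first term on the right integrates to
$\int_M\Delta\HHH\,\Delta^{l-1}\HHH\,d\mu=\int_M\Delta^k\HHH\,\Delta^m\HHH\,d\mu$.
\end{proof}

\section{First Variation}

The functionals $\FF_k$ are invariant under reparametrization, so only normal
variations matter. The following is the formula of~\cite[Sec.~3]{man}, written in
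terms of $\AAA$ alone.

\begin{prop}\label{firstvar}
For every $k\geq1$ and every variation with $\partial_t\varphi=v\nu$ we have
$$
\frac{d}{dt}\FF_k(\varphi_t)=\int_M\EEE_k\,v\,d\mu\,,\qquad\text{where}\qquad
\EEE_k=2(-1)^k\Delta^k\HHH+\qol^{2k+1}_2+\HHH\,.
$$
\end{prop}

\begin{proof}
We start from the standard formulas (see~\cite[Sec.~3]{huipol})
$$
\partial_tg_{ij}=2vh_{ij}\,,\qquad \partial_t\mu=v\HHH\mu\,,\qquad
\partial_th_{ij}=-\nabla_i\nabla_jv+v\,h_i^lh_{lj}\,.
$$
By the first one, the variation of the Christoffel symbols is linear in
$\nabla(v\AAA)$. Hence $\partial_t\nabla S-\nabla\partial_tS$ is a combination of
terms $\nabla(v\AAA)*S$, and by induction
$$
\partial_t\nabla^j\AAA=-\nabla^{j+2}v+\sum_{a=0}^j\nabla^av*\qol_2^{j+2-a}\,.
$$
By Lemma~\ref{algebra}(i), the integrand of $\FF_k$ is
$1+|\nabla^{k-1}\AAA|^2+\qol_3^{2k}$. Therefore
$$
\frac{d}{dt}\FF_k=\int_M v\HHH-2\langle\nabla^{k-1}\AAA,\nabla^{k+1}v\rangle
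+\sum_a\nabla^av*\qol_2^{2k+1-a}\,d\mu\,.
$$
Now integrate by parts until $v$ carries no derivative. The sum becomes
$v\,\qol_2^{2k+1}$. The middle term becomes $2(-1)^kv$ times a complete
contraction of $\nabla^{2k}\AAA$, and by Lemma~\ref{algebra}(ii) this contraction
equals $\Delta^k\HHH+\qol_3^{2k+1}$.
\end{proof}

\section{Gradient Flow and Small Time Existence}

The gradient flow of $\FF_m$ is a smooth family of immersions
$\varphi_t:M\to\Ri$, $t\in[0,T)$, solving
\begin{equation}\label{flow}
\partial_t\varphi=-\EEE_m\nu\,.
\end{equation}
By Proposition~\ref{firstvar}, reversing $\nu$ changes the sign of $\EEE_m$, so
the right side does not depend on the choice of the normal.

We use the following theorem of Polden~\cite[Thm.~2.5.2]{polden}, see
also~\cite[Sec.~7]{huipol}. It is obtained by writing $\varphi_t$ as a normal
graph over $\varphi_0$, which leads to a scalar quasilinear parabolic equation.
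A gap in the original treatment of such equations was filled by Mantegazza and
Martinazzi~\cite[Thm.~1.1]{manmar}.

\begin{teo}\label{smalltime}
Let $m\geq1$ and let $\Phi$ be a linear combination of scalar monomials in
$\AAA,\dots,\nabla^{2m-1}\AAA$. For every smooth immersion $\varphi_0$ of a
closed oriented hypersurface, the equation
$\partial_t\varphi=\bigl((-1)^{m+1}\Delta^m\HHH+\Phi\bigr)\nu$ has a unique smooth
solution with initial value $\varphi_0$ on some interval $[0,T)$, $T>0$.
\end{teo}

A $\qol_2^{2m+1}$ contains at most $2m-1$ derivatives, so~\eqref{flow} has this
form after time is rescaled by a factor $2$. Thus~\eqref{flow} has a unique
solution on a maximal interval $[0,T)$. By Proposition~\ref{firstvar}, this
solution satisfies
\begin{equation}\label{ddt}
\frac{d}{dt}\FF_k(\varphi_t)=-\int_M\EEE_k\,\EEE_m\,d\mu\qquad\text{for every }k\geq1\,.
\end{equation}
Taking $k=m$ shows that $\FF_m(\varphi_t)\leq\FF_m(\varphi_0)$.

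\section{A Priori Estimates}

In this section we turn a bound on $\FF_m$ into an $L^{2m}$ bound on the
curvature.

\begin{lemma}[Hamilton]\label{hamilton}
Let $1\leq i<N$ be integers and $S$ a smooth tensor on $M$, possibly
$\Ri$--valued. Then
$$
\|\nabla S\|_{2N/i}^2\leq C(n,N)\,\|S\|_{2N/(i-1)}\,\|\nabla^2S\|_{2N/(i+1)}\,,
$$
where the norm of $S$ is the maximum norm if $i=1$.
\end{lemma}

\begin{proof}
Let $r=2N/i>2$. Integrating by parts,
$$
\int_M|\nabla S|^r\,d\mu
=-\int_M\bigl\langle S,\nabla^a(|\nabla S|^{r-2}\nabla_aS)\bigr\rangle\,d\mu
\leq(r-2+n)\int_M|S|\,|\nabla S|^{r-2}\,|\nabla^2S|\,d\mu\,.
$$
Apply H\"older's inequality, with
$\frac{i-1}{2N}+\frac{r-2}{r}+\frac{i+1}{2N}=1$, and cancel
$\|\nabla S\|_r^{r-2}$.
\end{proof}

\begin{prop}\label{L2m}
For every $m\geq1$ we have
$\int_M(1+|\AAA|^2)^m\,d\mu\leq C(n,m)\,\FF_m(\varphi)$.
\end{prop}

\begin{proof}
Let $x_i=\|\nabla^i\nu\|_{2m/i}$ and $x_0=\max|\nu|=1$. We may assume $x_1>0$.
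By Lemma~\ref{hamilton}, $x_i^2\leq Cx_{i-1}x_{i+1}$ for $1\leq i<m$. Hence all
the $x_i$ are positive and $x_1=x_1/x_0\leq C^i\,x_{i+1}/x_i$ for $0\leq i<m$.
Multiplying these inequalities gives $x_1^m\leq Cx_m$, that is,
$\int_M|\AAA|^{2m}\,d\mu\leq C\int_M|\nabla^m\nu|^2\,d\mu$. Finally
$\mu(M)\leq\FF_m(\varphi)$.
\end{proof}

\section{Interpolation Inequalities for Tensors}

We begin with a bound for the maximum of a function, valid on every closed
immersed hypersurface with the same constant.

\begin{lemma}\label{morrey}
If $p>n$ and $u:M\to\R$ is smooth and positive, then
$$
\max_Mu\leq\|u\|_p+\frac{p^{3/2}}{p-n}\,\bigl\|\,|\nabla u|+|\HHH|u\,\bigr\|_p\,.
$$
\end{lemma}

\begin{proof}
Fix $x_0\in M$, let $f=|\nabla u|+|\HHH|u$ and, for $\rho>0$, set
$$
X=\varphi-\varphi(x_0)\,,\qquad G=\rho^{-n}e^{-|X|^2/2\rho^2}\,,\qquad
\Psi(\rho)=\int_Mu^pG\,d\mu\,.
$$
The field $Y=\nabla(|X|^2/2)$ is the tangential part of $X$. It satisfies
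$|Y|\leq|X|$, $\operatorname{div}Y=n-\HHH\langle X,\nu\rangle$ and
$\nabla G=-GY/\rho^2$. The divergence theorem for the field $u^pGY$ gives the
second equality in
\begin{align*}
\rho\,\Psi'(\rho)
&=\int_Mu^pG\Bigl(\frac{|X|^2}{\rho^2}-n\Bigr)d\mu
\geq\int_Mu^pG\Bigl(\frac{|Y|^2}{\rho^2}-n\Bigr)d\mu\\
&=\int_MG\bigl(p\,u^{p-1}\langle\nabla u,Y\rangle-u^p\HHH\langle X,\nu\rangle\bigr)d\mu
\geq-p\int_M(u^pG)^{1-1/p}\,G^{1/p}|X|\,f\,d\mu\,.
\end{align*}
Since $ze^{-z^2/2p}\leq\sqrt p$, we have
$G^{1/p}|X|\leq\sqrt p\,\rho^{1-n/p}$. So H\"older's inequality yields
$$
\bigl(\Psi^{1/p}\bigr)'(\rho)\geq-\sqrt p\,\rho^{-n/p}\,\|f\|_p\,.
$$
Integrate over $(0,1)$, which is possible because $p>n$. At one end,
$\Psi(1)\leq\|u\|_p^p$. At the other, $|X|\leq|y|$ in normal coordinates $y$ at
$x_0$, so the substitution $y=\rho z$ and Fatou's lemma give
$\liminf_{\rho\to0}\Psi(\rho)\geq(2\pi)^{n/2}u(x_0)^p\geq u(x_0)^p$.
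\end{proof}

From now on we assume $2m>n$ and set $p=n+\frac12$, so that
$$
n<p<2m\,.
$$
We fix $\Lambda>0$ and consider immersions with $\FF_m(\varphi)\leq\Lambda$. In
particular $\mu(M)\leq\Lambda$. The constants $C$ depend only on $n$, $m$,
$\Lambda$ and the integers and monomials in the statement at hand; the constants
$C_\eps$ depend also on $\eps$. Given an integer $N>2m$, we put
$$
I_i=\int_M|\nabla^{i-1}\AAA|^{2N/i}\,d\mu\,,\qquad 1\leq i\leq N\,.
$$
Thus $I_1$ and $I_2$ are the integrals in~\eqref{intro2}, and
$I_N=\int_M|\nabla^{N-1}\AAA|^2\,d\mu$.

\begin{prop}\label{key}
For every $N>2m$ and $\eps>0$ we have $I_1+\dots+I_{N-1}\leq\eps I_N+C_\eps$.
\end{prop}

\begin{proof}
It suffices to show, by induction on $i=1,\dots,N-1$, that
\begin{equation}\label{step}
I_i\leq\eps I_{i+1}+C_\eps\qquad\text{for every }\eps>0\,.
\end{equation}

For $i=1$, let $W=(1+|\AAA|^2)^{1/2}$ and $J=\int_MW^{2N}\,d\mu\geq I_1$. We apply
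Lemma~\ref{morrey} to $u=W^\sigma$, where $\sigma=2N/p-1>1$. Since
$|\nabla W|\leq|\nabla\AAA|$ and $|\HHH|\leq\sqrt n\,W$,
$$
u+|\nabla u|+|\HHH|u\leq C\bigl(W^{\sigma+1}+W^{\sigma-1}|\nabla\AAA|\bigr)
\leq C\bigl(W^{2N}+|\nabla\AAA|^N\bigr)^{1/p}\,.
$$
Hence $\max W^{2N-p}=\max u^p\leq C(J+I_2)$. By Proposition~\ref{L2m},
$$
J\leq\max_M W^{2N-2m}\int_MW^{2m}\,d\mu\leq C(J+I_2)^\theta\,,\qquad
\theta=\frac{2N-2m}{2N-p}\,.
$$
As $p<2m$ we have $\theta<1$, so Young's inequality gives
$J\leq\eps I_2+C_\eps$.

For $2\leq i<N$, Lemma~\ref{hamilton} with $S=\nabla^{i-2}\AAA$, followed by
Young's inequality, gives
$$
I_i\leq C\,I_{i-1}^{\frac{i-1}{2i}}\,I_{i+1}^{\frac{i+1}{2i}}
\leq\frac\eps2\,I_{i+1}+C_\eps I_{i-1}\,.
$$
By the inductive hypothesis the last term is at most $\frac12I_i+C'_\eps$,
and~\eqref{step} follows.
\end{proof}

\begin{cor}\label{absorb}
Let $N>2m$ and let $Q$ be a scalar monomial which either has weight less than
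$2N$, or has weight $2N$ and at least three factors. Then, for every $\eps>0$,
$$
\Bigl|\int_MQ\,d\mu\Bigr|\leq\eps I_N+C_\eps\,.
$$
\end{cor}

\begin{proof}
If some factor has weight greater than $N$, we integrate by parts, moving its
derivatives to the other factors, until its weight is $N$. This preserves the
total weight and the number of factors, and the other factors end up with total
weight at most $N$. So we may assume that every factor has weight at most $N$.
By the hypothesis on $Q$, at most one has weight exactly $N$.

We apply Young's inequality, giving the exponent $2N/i$ to each factor of weight
$i$. The reciprocals of these exponents add up to at most one; if the sum is
smaller we insert an extra factor $1$. We get
$$
|Q|\leq\frac\eps2\,|\nabla^{N-1}\AAA|^2
+C_\eps\Bigl(1+\sum_{i<N}|\nabla^{i-1}\AAA|^{2N/i}\Bigr)\,.
$$
Now integrate and use Proposition~\ref{key} with $\eps/(2C_\eps)$ in place of
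$\eps$.
\end{proof}

\begin{cor}\label{pointwise}
Let $j\geq0$ and $N=2m(j+2)$. Then $\max_M|\nabla^j\AAA|$ is bounded in terms of
$n$, $m$, $j$, $\Lambda$ and an upper bound for $\FF_N(\varphi)$.
\end{cor}

\begin{proof}
By Lemma~\ref{algebra}(i) and Corollary~\ref{absorb},
$I_N\leq\FF_N(\varphi)+\frac12I_N+C$. So $I_N$ is bounded, and by
Proposition~\ref{key} so are all the $I_i$. For $i\leq j+2$ we have
$2N/i\geq4m>2p$, hence $\AAA$, $\nabla^j\AAA$ and $\nabla^{j+1}\AAA$ are bounded
in $L^{2p}(\mu)$. We conclude by Lemma~\ref{morrey} with
$u=(1+|\nabla^j\AAA|^2)^{1/2}$, since $|\nabla u|\leq|\nabla^{j+1}\AAA|$ and
$\|\HHH u\|_p\leq\|\HHH\|_{2p}\|u\|_{2p}$.
\end{proof}

\section{Long Time Existence of the Flow}

We can now prove inequality~\eqref{intro1}.

\begin{prop}\label{gradients}
Let $k\geq m>n/2$. Every immersion with $\FF_m(\varphi)\leq\Lambda$ satisfies
$$
\int_M\EEE_k\,\EEE_m\,d\mu\geq\FF_k(\varphi)-C(n,m,k,\Lambda)\,.
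$$
\end{prop}

\begin{proof}
Let $N=k+m+1>2m$. By Proposition~\ref{firstvar},
$$
\EEE_k\,\EEE_m=4(-1)^{k+m}\Delta^k\HHH\,\Delta^m\HHH+\qol_3^{2N}
+\qol_2^{2k+2}+\qol_2^{2m+2}+\HHH^2\,.
$$
Hence, by parts (i) and (iii) of Lemma~\ref{algebra},
$$
\int_M\EEE_k\,\EEE_m\,d\mu-\FF_k(\varphi)=4I_N-\mu(M)
+\int_M\qol_3^{2N}+\qol_2^{2k+2}+\qol_2^{2m+2}+\qol_2^{2k}+\HHH^2\,d\mu\,.
$$
In the last integral every term but the first has weight less than $2N$. So
Corollary~\ref{absorb} applies to all its monomials, and the right side is at
least $3I_N-C$.
\end{proof}

Let $\varphi_t$, $t\in[0,T)$, be the maximal solution of~\eqref{flow} and take
$\Lambda=\FF_m(\varphi_0)$. Then $\FF_m(\varphi_t)\leq\Lambda$ at all times.
By~\eqref{ddt} and Proposition~\ref{gradients}, for every $k\geq m$,
\begin{equation}\label{ode}
\frac{d}{dt}\FF_k(\varphi_t)\leq-\FF_k(\varphi_t)+C\,,\qquad\text{hence}\qquad
\FF_k(\varphi_t)\leq e^{-t}\FF_k(\varphi_0)+C\,.
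\end{equation}
Corollary~\ref{pointwise} then gives constants $C_j$, independent of $t$ and $T$,
such that
\begin{equation}\label{bounds}
\max_M|\nabla^j\AAA|\leq C_j\qquad\text{for all }j\geq0\text{ and }t\in[0,T)\,.
\end{equation}

\begin{lemma}\label{extend}
The bounds~\eqref{bounds} imply $T=+\infty$.
\end{lemma}

\begin{proof}
Suppose $T<+\infty$. Call a smooth function $f$ on $M\times[0,T)$ \emph{tame} if
$|\nabla^jf|$, computed with the evolving metric, is bounded for each $j\geq0$.
Tame functions form an algebra. By~\eqref{gw}, \eqref{nuk} and~\eqref{bounds},
the tensors $\nu$ and $\nabla\varphi$ are bounded together with all their
covariant derivatives. So the components of the velocity $V=-\EEE_m\nu$ are tame.
Moreover, if $f$ is tame, so are the components
$f_\alpha=g(\nabla f,\nabla\varphi^\alpha)$ of its gradient in $\Ri$.

In a coordinate chart, $\partial_if=f_\alpha\,\partial_i\varphi^\alpha$.
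Iterating this identity, for every multi--index $\gamma\neq0$ we get
$$
\partial_t\partial^\gamma\varphi=\partial^\gamma V
=V_\alpha\,\partial^\gamma\varphi^\alpha+P_\gamma\,,
$$
where $P_\gamma$ is a polynomial with tame coefficients in the derivatives
$\partial^\beta\varphi$ with $1\leq|\beta|<|\gamma|$. By Gronwall's lemma and
induction on $|\gamma|$, both $\partial^\gamma\varphi$ and
$\partial_t\partial^\gamma\varphi$ are bounded up to time $T$ on compact subsets
of the chart. As $V$ is bounded too, $\varphi_t$ converges in $C^\infty$ to a map
$\varphi_T$ when $t\to T$.

Since $|\partial_tg|=2|\EEE_m||\AAA|\leq C$, we have $g_t\geq e^{-CT}g_0$, so
$\varphi_T$ is an immersion. By Theorem~\ref{smalltime} the flow can be restarted
from $\varphi_T$. The two pieces join smoothly, because~\eqref{flow} expresses
all time derivatives through space derivatives. This contradicts the maximality
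of $T$.
\end{proof}

\begin{teo}[Mantegazza]\label{main}
Let $M$ be a closed connected $n$--dimensional manifold, orientable or not, and
let $m>[n/2]$. Every smooth immersion $\varphi_0:M\to\Ri$ is the initial value of
a unique smooth solution $\varphi:M\times[0,+\infty)\to\Ri$ of the gradient
flow~\eqref{flow} of $\FF_m$. For every $j\geq0$ there is a constant $C_j$,
depending only on $n$, $m$, $j$ and $\varphi_0$, such that
$$
\max_M|\nabla^j\AAA|\leq C_j\qquad\text{for all }t\geq0\,.
$$
\end{teo}

\begin{proof}
For orientable $M$ this is Theorem~\ref{smalltime} together with~\eqref{bounds}
and Lemma~\ref{extend}. Otherwise, let $\pi:\widetilde M\to M$ be the orientable
double cover, $\iota$ its deck involution and $\widetilde\varphi_t$ the flow
starting from $\varphi_0\circ\pi$. Equation~\eqref{flow} does not depend on the
choice of $\nu$, so $\widetilde\varphi_t\circ\iota$ is a solution with the same
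initial value, and by uniqueness it equals $\widetilde\varphi_t$. Hence the flow
descends to $M$, with the same bounds. It is unique because every solution on $M$
lifts to $\widetilde M$.
\end{proof}

\section{Some Remarks}

\subsection{The Range of $m$}
The hypothesis $2m>n$ was needed only to choose $p$ with $n<p<2m$: the first
inequality is required by Lemma~\ref{morrey}, and the second gives $\theta<1$ in
Proposition~\ref{key}. As observed in~\cite[Sec.~9]{man}, it cannot be dropped.
On a round sphere of radius $R$ we have $\FF_m=aR^n+bR^{n-2m}$ with $a,b>0$. For
$2m\leq n$ the radius then satisfies $R'\leq-n/R$, and the sphere collapses in
finite time.

\subsection{Dependence on the Initial Hypersurface}
The constant $C_j$ depends on $\varphi_0$ only through $\FF_m(\varphi_0)$ and
$\FF_{2m(j+2)}(\varphi_0)$. By~\eqref{ode}, once
$t\geq\log\FF_{2m(j+2)}(\varphi_0)$ the bound on $|\nabla^j\AAA|$ can be taken to
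depend only on $n$, $m$, $j$ and $\FF_m(\varphi_0)$.

\subsection{Asymptotic Behavior}
In~\cite[Sec.~8]{man} the bounds of Theorem~\ref{main} are combined with a
compactness theorem for immersions to show that the flow subconverges, up to
translations and reparametrizations, to critical points of $\FF_m$. Mantegazza
and Pozzetta~\cite{manpoz} improved this to full convergence by a
\L ojasiewicz--Simon inequality. These arguments take Theorem~\ref{main} as their
starting point, and we have not tried to shorten them.

\begin{thebibliography}{99}

\bibitem{benplu}
L.~Benatti and A.~Pluda, \emph{One thousand and one higher-order geometric flows
of networks}, arXiv:2607.13894 (2026).

\bibitem{degiorgi}
E.~De~Giorgi, \emph{Congetture riguardanti alcuni problemi di evoluzione}, Duke
Math. J. \textbf{81} (1996), 255--268.

\bibitem{dks}
G.~Dziuk, E.~Kuwert and R.~Sch\"atzle, \emph{Evolution of elastic curves in
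$\R^n$: existence and computation}, SIAM J. Math. Anal. \textbf{33} (2002),
1228--1245.

\bibitem{emiman}
M.~Eminenti and C.~Mantegazza, \emph{Some properties of the distance function and
a conjecture of De~Giorgi}, J. Geom. Anal. \textbf{14} (2004), 267--279.

\bibitem{hamilton}
R.~S. Hamilton, \emph{Three-manifolds with positive Ricci curvature},
J. Differential Geom. \textbf{17} (1982), 255--306.

\bibitem{huisken84}
G.~Huisken, \emph{Flow by mean curvature of convex surfaces into spheres},
J. Differential Geom. \textbf{20} (1984), 237--266.

\bibitem{huisken90}
G.~Huisken, \emph{Asymptotic behavior for singularities of the mean curvature
flow}, J. Differential Geom. \textbf{31} (1990), 285--299.

\bibitem{huipol}
G.~Huisken and A.~Polden, \emph{Geometric evolution equations for hypersurfaces},
Calculus of variations and geometric evolution problems (Cetraro, 1996), Lecture
Notes in Math. 1713, Springer, 1999, 45--84.

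\bibitem{jiawang}
Z.~Jia and Y.~Wang, \emph{Higher order geometric flow of hypersurfaces in a
Riemannian manifold}, arXiv:1802.00131 (2018).

\bibitem{kuwsch}
E.~Kuwert and R.~Sch\"atzle, \emph{Gradient flow for the Willmore functional},
Comm. Anal. Geom. \textbf{10} (2002), 307--339.

\bibitem{man}
C.~Mantegazza, \emph{Smooth geometric evolutions of hypersurfaces}, Geom. Funct.
Anal. \textbf{12} (2002), 138--182; arXiv:math/0103016.

\bibitem{manmar}
C.~Mantegazza and L.~Martinazzi, \emph{A note on quasilinear parabolic equations
on manifolds}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{11} (2012),
857--874; arXiv:1010.0733.

\bibitem{manpoz}
C.~Mantegazza and M.~Pozzetta, \emph{Asymptotic convergence of evolving
hypersurfaces}, Rev. Mat. Iberoam. \textbf{38} (2022), 1927--1944;
arXiv:2101.04044.

\bibitem{micsim}
J.~H. Michael and L.~M. Simon, \emph{Sobolev and mean-value inequalities on
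generalized submanifolds of $\R^n$}, Comm. Pure Appl. Math. \textbf{26} (1973),
361--379.

\bibitem{polden}
A.~Polden, \emph{Curves and surfaces of least total curvature and fourth-order
flows}, Ph.D. thesis, Universit\"at T\"ubingen, 1996.

\bibitem{simon}
L.~Simon, \emph{Lectures on geometric measure theory}, Proc. Centre Math. Anal.
3, Australian National University, Canberra, 1983.

\end{thebibliography}

\end{document}
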